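\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathbb M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
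\newcommand{\avg}[1]{\langle #1\rangle}
\title[Density blow-up for non-resistive compressible MHD]{Finite-time blow-up of the density for the two-dimensional compressible MHD equations with density-dependent bulk viscosity and no resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B44, 76N10, 76W05}
\keywords{Compressible magnetohydrodynamics, Va\u{\i}gant--Kazhikhov viscosity, zero resistivity, blow-up, effective viscous flux}

\begin{document}
\begin{abstract}
We consider the periodic planar compressible magnetohydrodynamic equations with constant shear viscosity, bulk viscosity $b\rho^\beta$, and pressure $\rho^\gamma$. For the Navier--Stokes system and for resistive MHD, a sufficiently large exponent $\beta$ keeps the density bounded for data of any size. We prove that no exponent does so when the resistivity is zero. For every $\beta\ge0$ and $\gamma\ge1$, and every constant initial density at which the bulk viscosity is large compared with the shear viscosity, we construct an unforced solution whose density and magnetic field become unbounded in finite time. No vacuum occurs. The initial magnetic field is H\"older continuous, smooth off one point, and arbitrarily small in $W^{1,q}$ for any prescribed $q<2$. The velocity is Lipschitz and the solution is unique up to the singular time $T$. The field grows exactly like $(T-t)^{-1/2}$. The density grows at least like $|\log(T-t)|^{1/\beta}$ if $\beta>0$, and at least like a negative power of $T-t$ for constant viscosities.
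\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The equations and the continuation problem}
On the torus $\TT=\RR^2/\mathbb Z^2$ we study
\begin{equation}\label{eq:system}
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma
=\mu\Delta u+\nabla\bigl((\mu+\lambda(\rho))\Div u\bigr)+\Div\M(H),\\
&\partial_tH+\Div(H\otimes u-u\otimes H)=0,\qquad \Div H=0.
\end{aligned}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u\in\RR^2$ and the magnetic field $H\in\RR^2$, and
\[
\M(H)=H\otimes H-\tfrac12|H|^2I,\qquad \lambda(\rho)=b\rho^\beta,\qquad \mu,b>0,\quad\beta\ge0,\quad\gamma\ge1 .
\]
We write $(\nabla u)_{ij}=\partial_ju_i$, and the divergence of a matrix is taken along rows. For $b=1$, \eqref{eq:system} is the system of Li, Lu and Shang \cite{LLS} with the magnetic diffusion $\nu\Delta H$ removed.

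The large-data theory for this viscosity law rests on one estimate: the growth of $\lambda$ prevents concentration of the density. We ask whether that estimate survives without magnetic diffusion, and show that it does not, however large $\beta$ is.

\subsection{Context and the blow-up mechanism}
For $H=0$, global large solutions were constructed by Va\u{\i}gant and Kazhikhov \cite{VK} when $\beta>3$ and by Huang and Li \cite{HL} when $\beta>4/3$. Fan, Jiang, Li and L\"u \cite{FJLL} recently reached $\beta>1$, and Fan, Huang and Lei \cite{FHL} treated $\beta=1$. For resistive MHD, large strong solutions are due to Mei \cite{Mei} and, for $\beta>4/3$ in bounded domains, to Chen, Huang and Shi \cite{CHS}. Li, Lu and Shang \cite{LLS} obtained weak solutions with all density moments finite for $\beta>1$, and strong solutions at large background density under conditions on $\gamma$. Their argument starts from $L^p$ bounds for $H$ that come from the magnetic diffusion.

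Without resistivity, global solutions are known near a nonzero constant field \cite{WW,Zhu}, and for large data in one dimension \cite{JZ}. Large weak solutions exist when the field is perpendicular to the plane \cite{LS}. The closest singularity result we know is that of Huang, Xin and Yan \cite{HXY}: radial strong solutions break down if the initial density vanishes on a disc carrying a nontrivial field. That argument depends on the vacuum. The implosions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} are three-dimensional and occur at high Reynolds number. We know of no earlier blow-up result for \eqref{eq:system} with positive density.

Our singularity forms at small Reynolds number. The initial field is a sum of thin layers of horizontal field lines, placed above and below the origin at geometrically decreasing distances. The tension of each layer drives a hyperbolic flow, which squeezes all smaller layers and strengthens their field. A single layer hardly deforms itself, but many layers act at once.

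Two points require care. First, the layers must stay near the vertical axis, because there they make the effective viscous flux negative and compress the fluid. In that position the leading-order dynamics is exactly borderline for H\"older data. The next term in the Stokes kernel gives the missing margin and stabilizes the aspect ratio of the active layers (Lemma~\ref{lem:ode}). Second, the variable viscosity contributes a singular integral of $\Div u$ to the strain, and the usual logarithmic estimate of this term is as large as the main term. We control it by comparing the density on each dyadic annulus and along material lines (Section~\ref{sec:estimates}).

Several ideas are borrowed. The dominance of many outer scales over the local one underlies the work of Kiselev and \v Sver\'ak \cite{KS} and of Elgindi \cite{El}, and our leading-order dynamics has the form of Elgindi's fundamental model. Blow-up through infinitely many layers follows C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. Tangential regularity goes back to Chemin \cite{Ch}, and the acceleration estimate to Hoff \cite{Ho}.

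\subsection{Definition and statement}
\begin{definition}\label{def:regular}
Let $0<\alpha<1$. A \emph{regular solution} on $[0,T)$ is a distributional solution of \eqref{eq:system}, attaining its initial data, such that for every $T'<T$
\[
\rho,\ \rho^{-1},\ H\in L^\infty(0,T';C^\alpha),\qquad u\in L^\infty((0,T')\times\TT),\qquad \nabla u\in L^2(0,T';C^\alpha).
\]
\end{definition}
Regular solutions are determined by their data (Lemma~\ref{lem:unique}). For incompressible non-resistive MHD, classes of this H\"older type were shown to be locally well posed by Constantin \cite{Co} and by Constantin and La \cite{CL}.

\begin{theorem}\label{thm:main}
Let $\beta\ge0$ and $\gamma\ge1$. There is $K_*=K_*(\beta,\gamma)$ with the following property. Suppose that $\mu,b,m>0$ satisfy
\begin{equation}\label{eq:large}
\lambda(m)\ge K_*\mu ,
\end{equation}
and let $1<q<2$ and $\epsilon_0>0$. Then there are $\alpha>0$, $T\in(0,\epsilon_0)$ and data
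\[
\rho_0\equiv m,\qquad u_0\in C^{1,\alpha},\qquad H_0\in C^\alpha,\qquad \norm{u_0}_{W^{2,q}}+\norm{H_0}_{W^{1,q}}\le\epsilon_0,
\]
smooth on $\TT\setminus\{0\}$, which generate a unique regular solution on $[0,T)$. It satisfies $\rho\ge m/2$ and, with positive constants $c,C$,
\begin{equation}\label{eq:rates}
\frac c{T-t}\le\norm{H(t)}_\infty^2\le\frac C{T-t},\qquad
\int_m^{\rho(t,0)}\frac{2\mu+\lambda(r)}r\dd r\ge c\log\frac1{T-t}-C .
\end{equation}
In particular, for $t$ near $T$, $\rho(t,0)\ge c\,|\log(T-t)|^{1/\beta}$ if $\beta>0$, and $\rho(t,0)\ge(T-t)^{-c}$ if $\beta=0$.
\end{theorem}

\begin{corollary}\label{cor:smooth}
Under the same hypotheses there is a sequence of $C^\infty$ data $(m,u_0^N,H_0^N)$, with $(u_0^N,H_0^N)$ bounded in $C^{1,\alpha}\times C^\alpha$ and of size at most $\epsilon_0$ in $W^{2,q}\times W^{1,q}$, whose strong solutions reach arbitrarily large densities before time $\epsilon_0$.
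\end{corollary}

\begin{remark}
If $\beta>0$, condition \eqref{eq:large} holds at every sufficiently large background density. Thus the theorem covers the pure law $\lambda=\rho^\beta$, with no relation between $\beta$ and $\gamma$. If $\beta=0$, it covers constant viscosities with $\lambda/\mu$ large. The field $H_0$ is not in $H^1$, and we do not prove blow-up from smooth data; see Section~\ref{sec:scope}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:layers} defines the data and analyzes a reduced system for the layers. Section~\ref{sec:estimates} shows that solutions with finitely many layers follow this system. Section~\ref{sec:limit} lets the number of layers tend to infinity.

\section{Preliminaries}\label{sec:prelim}

\subsection{The flux and the velocity gradient}
Replacing $(\rho,u,H)(t)$ by $(\rho,u/\mu,H/\mu)(t/\mu)$, we may assume $\mu=1$. This changes $b$ and turns the pressure into $P=A\rho^\gamma$ for a constant $A>0$. Let $\nabla^\perp=(-\partial_2,\partial_1)$, let $\avg f$ be the mean of $f$, and put
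\[
D_t=\partial_t+u\cdot\nabla,\quad v=D_tu,\quad d=\Div u,\quad \eta=2+\lambda(\rho),\quad F=\eta d-P,\quad \M=\M(H).
\]
The momentum equation reads $\rho v=\nabla F+\nabla^\perp\Curl u+\Div\M$. For $\avg u=0$ it gives
\begin{equation}\label{eq:decomp}
F=\cF\M+F_1,\qquad \nabla u=\cT\M+\cQ d+Z,
\end{equation}
where
\begin{gather*}
\cF=-\Delta^{-1}\Div\Div,\qquad \cT=-\nabla\nabla^\perp\Delta^{-2}\Curl\Div,\qquad \cQ=\nabla^2\Delta^{-1},\\
F_1=\avg F+\Delta^{-1}\Div(\rho v),\qquad Z=\nabla\nabla^\perp\Delta^{-2}\Curl(\rho v).
\end{gather*}
The symbols of $\cF,\cT,\cQ$ are smooth, even and homogeneous of degree zero, and $\cT\M$ is trace-free. Near the origin their periodic kernels differ from the Euclidean ones by smooth functions. On $\RR^2$, if $H=(H_1,0)$ vanishes near $0$ and $\theta$ is the polar angle, then
\begin{equation}\label{eq:kernels}
(\cT\M)_{11}(0)=\int\frac{\cos4\theta}{4\pi|x|^2}H_1^2\dd x,\qquad
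\cF\M(0)=\int\frac{\cos2\theta}{2\pi|x|^2}H_1^2\dd x .
\end{equation}
The first kernel is $\partial_1^2$ of the Stokeslet entry $(4\pi)^{-1}(-\log|x|+x_1^2/|x|^2)$. The second is $-\frac12(\partial_1^2-\partial_2^2)$ of $(2\pi)^{-1}\log|x|$.

All solutions constructed below are invariant under both coordinate reflections. Thus $\rho$ is even in each variable, and $u_i$ is odd in $x_i$ and even in the other variable. Consequently $u_i=0$ on $\{x_i=0\}$, $\nabla u(0)$ is diagonal, and $\avg u=\avg v=0$.

\begin{lemma}[Singular integrals along curves]\label{lem:curves}
Let $0<\tau\le\frac12$, and let $\mathcal K$ be a multiplier on $\RR^2$ with a smooth even symbol of degree zero. Let $(x_1,s)\mapsto(x_1,g(x_1,s))$ be a $C^{1,1/2}$ change of variables with $\partial_sg>0$ and $|\partial_1g|\le1$. Assume that inside the ball $B_{10}$ the functions $\partial_1g$ and $\log\partial_sg$ have $C^\tau$ seminorm at most $C_0$ along each curve $\{s=\text{const}\}$.

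Let $f$ be H\"older continuous and supported in $B_1$, with $|f|\le1$ and $C^\tau$ seminorm at most $1$ along each curve. Then on $B_2$ the function $\mathcal Kf$ and its $C^\tau$ seminorm along each curve are bounded by $C(\mathcal K,\tau,C_0)$.
\end{lemma}
\begin{proof}
Off the origin the kernel $k$ is even, homogeneous of degree $-2$, and has zero angular mean. Put
\[
U_s(x)=\int k\bigl(x_1-t,\,x_2-g(t,s)\bigr)\,f(t,g(t,s))\,\partial_sg(t,s)\dd t .
\]
The integral of $k$ along a straight line that misses the origin is a multiple of its integral over a half circle, so it vanishes. The same is then true of $\nabla k$.

Fix $x\in B_2$ off the curve, and let $D=|x_2-g(x_1,s)|$ and $J_s=\partial_sg(x_1,s)$. Subtract from $U_s$ the vanishing integral along the tangent line at $t=x_1$, with the density frozen there. For $i=0,1$ this gives
\[
|\nabla^iU_s(x)|\le CJ_s\int_\RR\Bigl(\frac{|t|^\tau}{(|t|+D)^{2+i}}+\frac{|t|^{1+\tau}}{(|t|+D)^{3+i}}\Bigr)\dd t\le CJ_sD^{\tau-1-i}.
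\]
Since $J_s|\mathrm ds|=|\mathrm dD|$ and only $D\le6$ matters, $U=\int U_s\dd s$ is bounded. To compare $U(x)$ with $U(x')$, use the case $i=0$ for $D\le10|x-x'|$ and the case $i=1$ otherwise. The result is $|U(x)-U(x')|\le C|x-x'|^\tau$.

Now let $x$ lie on the curve $s_0$. The contribution of the strip $|s-s_0|<\varrho$ to $\mathcal Kf(x)$ converges, as $\varrho\to0$, to that of a straight strip with constant density $f(x)$. This follows by rescaling, since $f$ and $\nabla g$ are H\"older continuous. The limit is $f(x)$ times the symbol at the normal to the curve. Hence $\mathcal Kf=U+c(\partial_1g)f$ with a smooth function $c$, and the lemma follows.
\end{proof}

\subsection{Local theory and uniqueness}
\begin{lemma}\label{lem:local}
Data $(\rho_0,u_0,H_0)\in H^2$ with $\rho_0>0$ and $\Div H_0=0$ generate a unique local solution with
\[
\rho,u,H\in C_tH^2,\qquad u\in L^2_tH^3,\qquad u_t\in L^2_tH^1 .
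\]
It extends beyond a finite time $t_*$ if, on $[0,t_*)$, the functions $\rho,\rho^{-1},H$ are bounded, $\nabla u\in L^2_tL^\infty$, and $v\in L^\infty_tL^2\cap L^2_tH^1$.
\end{lemma}
\begin{proof}
Local existence is the standard iteration, written out in \cite[Proposition~4.1]{LLS}. The only change is that $H$ is estimated by the transport inequality used there for $\rho$. The lifespan is bounded below in terms of the $H^2$ norms and the density bounds, so it suffices to bound the $H^2$ norms.

Let $D_1=\norm{\nabla(\rho,H)}_4$ and $D_2=\norm{(\rho,H)}_{H^2}$. Differentiating $\eta d=F+P$ and the transport equations, and using \eqref{eq:decomp}, we get
\[
\norm{\nabla^2u}_4\le C\norm v_4+C(1+\norm d_\infty)D_1,\qquad D_1'\le C\norm{\nabla u}_\infty D_1+C\norm{\nabla^2u}_4 .
\]
So $D_1$ is bounded and $\nabla^2u\in L^2_tL^4$. One more derivative gives
\begin{gather*}
\norm{\nabla^3u}_2\le C\bigl(\norm v_{H^1}+\norm{\nabla^2u}_4+(1+\norm d_\infty)(1+D_2)\bigr),\\
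D_2'\le C\bigl(\norm{\nabla u}_\infty D_2+\norm{\nabla^2u}_4+\norm{\nabla^3u}_2\bigr).
\end{gather*}
Hence $D_2$ is bounded. Finally $\norm{\nabla^2u}_2\le C(1+\norm v_2+\norm d_4)$, and $\norm d_4$ is bounded by \eqref{eq:decomp} and $\avg d=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Two regular solutions with the same data coincide.
\end{lemma}
\begin{proof}
Let $\Phi$ be the flow of $u$, let $G=\nabla\Phi$, and let $U=u\circ\Phi$. Then
\begin{equation}\label{eq:frozen}
\rho\circ\Phi=\rho_0/\det G,\qquad H\circ\Phi=GH_0/\det G,
\end{equation}
and $\rho_0U_t=\Div(\Sigma\operatorname{cof}G)$, where
\[
\Sigma=\nabla UG^{-1}+(1+\lambda)\tr(\nabla UG^{-1})I-PI+\M .
\]
Here $\lambda,P,\M$ are locally Lipschitz functions of $G$, and $G^{\pm1}$ are bounded on compact time intervals. Mark the second solution with a tilde and put $W=U-\tilde U$. Pointwise,
\[
(\Sigma\operatorname{cof}G-\tilde\Sigma\operatorname{cof}\tilde G):\nabla W\ge c|\nabla W|^2-C(1+|\nabla\tilde U|)^2|G-\tilde G|^2 .
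\]
Since $G-\tilde G=\int_0^t\nabla W$, testing with $W$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int\rho_0|W|^2+c\norm{\nabla W}_2^2\le Ct(1+\norm{\nabla\tilde u}_\infty^2)\int_0^t\norm{\nabla W}_2^2 .
\]
Gronwall's inequality yields $W=0$.
\end{proof}

\section{The layered data and their reduced dynamics}\label{sec:layers}

\subsection{The reduced system}
Fix a nonzero even $\varphi\in C_c^\infty(\RR)$ supported in $\{1<|s|<2\}$. With $k(x)=\cos4\theta/|x|^2$, define
\[
\Gamma(z)=\frac z{8\pi}\iint\varphi(s)^2\varphi(s')^2\,k(zs,s')\dd s\dd s' .
\]
Since $k(x)=x_2^{-2}\bigl(1-9x_1^2/x_2^2+O(x_1^4/x_2^4)\bigr)$, the function $\Gamma$ is analytic near $0$, and
\[
\Gamma(z)=c_0z\bigl(1-c_1z^2+O(z^4)\bigr),\qquad c_0,c_1>0 .
\]
Fix $z_0\in(0,\frac1{100})$ so small that on $(0,z_0]$ we have $|\Gamma(z)/(c_0z)-1|\le\frac1{10}$ and
\[
\omega(z):=2-2z\Gamma'(z)/\Gamma(z)\asymp z^2 .
\]

Let $\kappa,z_*,\delta,h>0$ be small, with $h\le\delta^3$. For integers $j_0\le j\le N$, where $N\ge j_0+2/h$, put
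\[
\vartheta=2-2\kappa,\qquad \xi_j=hj,\qquad S_0=hj_0 .
\]
Suppose we are given positive functions $f_j(t)$, with sums $L_j=\sum_{i<j}f_i$ and $X=\sum_if_i$. Suppose also that $\varepsilon(t)$ and $\Theta(t)$ satisfy $|\varepsilon|,|\dot\Theta|\le\delta X$ and $\Theta(0)=0$. Define $S,s_j,\Theta_j$ by
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot S&=X+\varepsilon,& S(0)&=S_0,\\
\dot s_j&=L_j+\varepsilon\one_{\{S\le\xi_j\}},& s_j(0)&=S_0-\xi_j,\\
\dot\Theta_j&=\dot\Theta\,\one_{\{S\le\xi_j\}},&\Theta_j(0)&=0,
\end{aligned}
\end{equation}
and set
\begin{equation}\label{eq:ideal}
\zeta_j=S-\xi_j,\qquad z_j=z_*e^{2s_j},\qquad \sigma_j=he^{\vartheta\xi_j+2s_j+2\Theta_j},\qquad g_j=\sigma_j\Gamma(z_j).
\end{equation}
In the application, $z_j$ is the aspect ratio of layer $j$, $\sigma_j$ is its magnetic stress, and $f_j$ is the strain it induces at the origin. The function $S$ serves as a clock. Layer $j$ is most active when $\zeta_j$ is near zero.

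\begin{lemma}\label{lem:ode}
There are $\kappa\in(0,\frac1{20})$ and $z_*,K>0$, depending only on $\varphi$, such that the following holds for all small $\delta$. If $f_j=(1+O(\sqrt\delta))g_j$ on an interval $[0,t_1]$ on which $S\le\xi_N-1$, then on that interval
\begin{equation}\label{eq:ode-out}
K^{-1}\le Xe^{-\vartheta S-2\Theta}\le K,\qquad |s_j-\min(\zeta_j,0)|\le K,\qquad z_j\le z_0/2 .
\end{equation}
\end{lemma}
\begin{proof}
In this proof a prime denotes $\mathrm d/\mathrm dS$, and implicit constants and $C,C_2,C_3,C_4$ depend only on $\varphi$. Put
\[
W=\sum_jg_j,\quad \pi_j=\frac{g_j}W,\quad \pi_{<j}=\sum_{i<j}\pi_i,\quad \pi_{\ge j}=1-\pi_{<j},\quad V=\frac{We^{-\vartheta S-2\Theta}}{c_0z_*}.
\]
We choose large constants $V_2,K_0,M$ in this order, then $\kappa$ and $z_*\le\sqrt\kappa$, and finally $\delta$. We propagate the bounds
\begin{equation}\label{eq:ode-boot}
\tfrac14\le V\le V_2,\qquad e^{2s_j}\le K_0 .
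\end{equation}
They hold strictly at $t=0$, where $V$ is close to $\frac12$. They imply $z_j\le z_0/2$ when $\kappa$ is small.

\smallskip\noindent\emph{Elementary bounds.}
From \eqref{eq:ode}, $s_j'=\pi_{<j}+O(\sqrt\delta)$. More precisely,
\[
0\le1-s_j'\le2\pi_{\ge j}\quad(\zeta_j\le0),\qquad 0\le s_j'\le\min(1+2\delta,\,2\pi_{<j})\quad(\zeta_j>0).
\]
Thus $s_j\le\zeta_j+2\delta(\zeta_j)_+$. Also $|\Theta_j-\Theta|\le2\delta(\zeta_j)_+$, and
\begin{equation}\label{eq:pi}
V\pi_j\asymp h\exp(-\vartheta\zeta_j+4s_j+2\Theta_j-2\Theta).
\end{equation}
Hence $\pi_j\lesssim he^{2\zeta_j}$ for $\zeta_j\le0$, and $\pi_j\lesssim hK_0^2e^{-\zeta_j}$ for $\zeta_j>0$. Integrating the bound for $1-s_j'$ gives
\begin{equation}\label{eq:s-lower}
s_j\ge\min(\zeta_j,0)-C .
\end{equation}

We have $(\log g_i)'=(4-\omega(z_i))\pi_{<i}+O(\sqrt\delta)$. Combine this with the identity
\[
2\sum_{i\ge j}\pi_i\pi_{<i}=\pi_{\ge j}(1+\pi_{<j})-\sum_{i\ge j}\pi_i^2
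\]
and with $\max_i\pi_i\lesssim hK_0^2\le\sqrt\delta$. We obtain
\begin{align}
(\log V)'&=2\kappa-\sum_i\omega(z_i)\pi_i\pi_{<i}+O(\sqrt\delta),\label{eq:V}\\
(\log\pi_{\ge j})'&=2s_j'+O(\kappa K_0^2).\label{eq:tail}
\end{align}

\smallskip\noindent\emph{The aspect ratios.}
At the time when $\zeta_j=0$, apply \eqref{eq:pi} and \eqref{eq:s-lower} to the indices with $0\le\xi_i-\xi_j\le1$. This gives $\pi_{\ge j}\gtrsim1/V$, and hence $e^{2s_j}/\pi_{\ge j}\lesssim V$. Require $\kappa K_0^2M\le1$. By \eqref{eq:V} and \eqref{eq:tail}, both $V$ and $e^{2s_j}/\pi_{\ge j}$ then change by bounded factors while $0\le\zeta_j\le M$. Since $\pi_{\ge j}\le1$, and $s_j\le0$ for $\zeta_j\le0$,
\begin{equation}\label{eq:aspect}
e^{2s_j}\le C_2V\qquad\text{whenever }\zeta_j\le M .
\end{equation}
For $\zeta_j\ge M$ we have $s_j'\lesssim K_0^2e^{-\zeta_j}$. Take $K_0=3C_2V_2$, and take $M$ so large that $K_0^4e^{-M}$ is small. Then $s_j$ grows by at most $\frac12$ after $\zeta_j=M$. So $e^{2s_j}<K_0$ throughout.

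\smallskip\noindent\emph{The barriers for $V$.}
Suppose $V=\frac14$. By \eqref{eq:aspect},
\[
\sum_i\omega(z_i)\pi_i\lesssim z_*^2(C_2^2+K_0^4e^{-M}),
\]
so this sum is at most $C_3z_*^2$ for some $C_3\ge1$. Set $z_*^2=\kappa/C_3$. Then \eqref{eq:V} gives $V'>0$.

Suppose $V=V_2$, and let $1\le B\le V_2$. By \eqref{eq:pi}, the indices with $e^{2s_j}\le B$ contribute to $V$ at most
\[
C+C\int_0^\infty e^{-(\vartheta-4\delta)\zeta}\min\bigl(e^{(4+8\delta)\zeta},B^2\bigr)\dd\zeta\le CB^{1+\kappa+O(\delta)}\le C_4B,
\]
provided $\kappa\log V_2\le1$. Take $B=V_2/(2C_4)$. The remaining indices carry at least half of the total weight $\sum\pi_i=1$. Their contribution to $\sum\pi_i\pi_{<i}$ is therefore at least $\frac12(\frac14-\max_i\pi_i)\ge\frac1{10}$. The sum in \eqref{eq:V} is then $\gtrsim\kappa V_2^2$, and so exceeds $3\kappa$ if $V_2$ is large. Hence $V'<0$.

This closes \eqref{eq:ode-boot}, and \eqref{eq:ode-out} follows.
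\end{proof}

\subsection{The initial data}
From now on $\kappa,z_*,K$ are those of Lemma~\ref{lem:ode}. The other parameters are fixed in the following order:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a small H\"older exponent $\tau\le\kappa/4$, depending on $\kappa$;
\item a small $\delta$, depending also on $\beta,\gamma$, and then $K_*=\delta^{-3}$;
\item $h\le\delta^3$ with $1+2h<2/q$;
\item a large $j_0$, depending on all of these and on $m,b,A,\epsilon_0$.
\end{enumerate}
Implicit constants, and constants $C$, depend only on $\varphi,\kappa,\tau,\beta,\gamma$. Constants $C_\kappa$ depend only on $\varphi$ and $\kappa$. Constants $C_m$ may depend also on $m,b,A$. None of them depends on $j_0$ or $N$.

Identify $\TT$ with $[-\frac12,\frac12]^2$. For $j\ge j_0$ put
\[
\ell_{j,1}=z_*e^{-j-\xi_j+S_0},\quad \ell_{j,2}=e^{-j+\xi_j-S_0},\quad k_j=(\delta\ell_{j,1})^{-1},\quad b_j^2=he^{2S_0-2\kappa\xi_j},
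\]
and define
\[
H_{0,j}=\frac{b_j}{k_j}\nabla^\perp\Bigl[\varphi\Bigl(\frac{y_1}{\ell_{j,1}}\Bigr)\varphi\Bigl(\frac{y_2}{\ell_{j,2}}\Bigr)\cos(k_jy_2)\Bigr].
\]
This field is supported in $R_j=\{\ell_{j,i}\le|y_i|\le2\ell_{j,i},\ i=1,2\}$, and the sets $R_j$ are disjoint. With the same arguments in $\varphi$, and $e_1=(1,0)$,
\begin{equation}\label{eq:seed}
H_{0,j}=b_j\bigl[\varphi\varphi\sin(k_jy_2)\,e_1+O(\delta)\bigr],\qquad |\partial_1H_{0,j}|\lesssim b_j/\ell_{j,1},\qquad |\nabla H_{0,j}|\lesssim b_jk_j .
\end{equation}
For $N\le\infty$ let $\rho_0=m$ and $H_0^N=\sum_{j=j_0}^NH_{0,j}$. Let $u_0^N$ be the mean-zero solution of
\[
\Delta u_0^N+(1+\lambda(m))\nabla\Div u_0^N=-\Div\M(H_0^N).
\]
These data have the reflection symmetry, and the initial acceleration $v(0)$ vanishes.

Take $\alpha=\kappa h/2$. By \eqref{eq:seed},
\[
\norm{H_{0,j}}_{C^\alpha}\le C(\delta,S_0)\,e^{(\alpha(1+h)-\kappa h)j},\qquad \norm{\nabla H_{0,j}}_q\lesssim\delta^{-1}e^{(1+h-2/q)j}.
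\]
Both exponents are negative, and $\norm{H_0^N}_\infty\lesssim e^{hj_0}$. By elliptic regularity and (iii), $(u_0^N,H_0^N)$ converges to $(u_0^\infty,H_0^\infty)$ in $C^{1,\alpha}\times C^\alpha$. Its norm in $W^{2,q}\times W^{1,q}$ tends to zero as $j_0\to\infty$, uniformly in $N$. The limiting data are smooth off the origin.

\subsection{The reduced variables of a solution}
Let $N<\infty$, and consider the solution given by Lemma~\ref{lem:local}. Let $H_j$ be the field obtained from $H_{0,j}$ by \eqref{eq:frozen}. The supports are disjoint, so $\M=\sum\M_j$ with $\M_j=\M(H_j)$. By symmetry,
\[
\cT\M_j(t,0)=f_j(t)J,\qquad J=\diag(1,-1),
\]
which defines $f_j$ and $X=\sum f_j$. Put $E=\nabla u-\cT\M$. Let $\varepsilon$ and $\dot\Theta$ be the points of $[-\delta X,\delta X]$ nearest to $\frac12(E_{11}-E_{22})(t,0)$ and $-\frac12\tr E(t,0)$, respectively. Then \eqref{eq:ode} and \eqref{eq:ideal} define the other reduced variables for as long as the $f_j$ are positive.

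The predicted stretching factors and height of layer $j$ are
\[
a_{j,1}=e^{s_j-s_j(0)-\Theta_j},\qquad a_{j,2}=e^{-s_j+s_j(0)-\Theta_j},\qquad r_j=a_{j,2}\ell_{j,2}=e^{-j-s_j-\Theta_j}.
\]
Direct substitution gives
\begin{equation}\label{eq:match}
a_{j,1}\ell_{j,1}=z_jr_j,\qquad b_j^2/a_{j,2}^2=\sigma_j .
\end{equation}

\section{Estimates uniform in the number of layers}\label{sec:estimates}

\subsection{Weights and the bootstrap}
Let $|x|$ be the distance to the origin, and put
\[
\zeta(t,x)=S+h\Theta+h\log|x|,\qquad \zeta_\pm=\max(\pm\zeta,0),\qquad w_\pm=e^{-\kappa\zeta_\pm},\qquad w=w_+w_- .
\]
The active layers lie where $\zeta$ is near zero. When $|x|$ is multiplied by $R\ge1$, each weight changes by a factor at most $R^{\kappa h}$.

The images under the flow $\Phi$ of the horizontal lines will be called \emph{material lines}. For $x,x'\ne0$ set
\[
\varpi(x,x')=\Bigl(\frac{|x-x'|}{\min(|x|,|x'|)}\Bigr)^\tau+
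\begin{cases}0,&x,x'\text{ on the same material line},\\1,&\text{otherwise},\end{cases}
\]
and define
\[
[f]_w=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{w(x)\varpi(x,x')} .
\]
The seminorm $[f]_{w_-}$ is defined in the same way. These seminorms measure oscillation on dyadic annuli and H\"older continuity along material lines. They impose no regularity across the lines.

Call a pair \emph{close} if $\frac12\le|x'|/|x|\le2$. Chaining through dyadic annuli and using $\kappa h\le\tau/2$, we see that it suffices, up to a constant factor, to test close pairs. The same chaining shows that if $f$ is continuous and $\avg f=0$, then
\begin{equation}\label{eq:chain}
|f(x)|\lesssim h^{-1}[f]_w\,w_+(x),\qquad |f(x)-f(0)|\lesssim h^{-1}[f]_w\,w(x)\quad\text{if }\zeta(x)\le0 .
\end{equation}

Along trajectories define $a=\exp\int_0^t\partial_1u_1$ and $Y=\nabla\Phi/a$. We regard them as functions of $x=\Phi(t,y)$ when convenient. The bootstrap hypotheses are the following.
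\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $m/2\le\rho\le2me^{\delta S}$.\item $|Y_{11}-1|+|Y_{12}|+|Y_{21}|\le\sqrt\delta$, $|Y_{22}|\le2$, and
\[
[\log\rho]_{w_-}+[\log a]_{w_-}+[Y]_{w_-}\le h/\delta .
\]
\item For every $j$ we have $z_j\le z_0$ and $r_j\le\delta$. For $y\in R_j$, the four quantities
\[
\frac{\Phi_1}{a_{j,1}y_1},\qquad\frac{\Phi_2}{a_{j,2}y_2},\qquad\frac a{a_{j,1}},\qquad\frac{\rho\,a_{j,1}a_{j,2}}m
\]
lie in $[e^{-\sqrt\delta},e^{\sqrt\delta}]$.
\item $\norm{\sqrt\rho\,v(t)}_2^2+\int_0^t\norm{\nabla v}_2^2\le1$.
\end{enumerate}

\begin{proposition}\label{prop:boot}
For every finite $N\ge j_0+2/h$, the solution exists until $S=\xi_N-1$ and satisfies \textup{(B1)--(B4)} up to that time.
\end{proposition}

The hypotheses hold strictly at $t=0$. The quantities in them are continuous in time, because $\log\rho$, $\log a$ and $Y$ are continuous with values in $C^{1/2}$. In the rest of this section we assume (B1)--(B4) on an interval $[0,t_1]$ with $S\le\xi_N-1$, and we improve each of them.

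\subsection{Singular integrals in the weighted class}
By (B2), the material lines are graphs $x_2=g(x_1,y_2)$, with
\[
\partial_1g=Y_{21}/Y_{11},\qquad \partial_{y_2}g=m/(\rho aY_{11}).
\]
Hence, after rescaling, Lemma~\ref{lem:curves} applies on any ball whose radius is a small fixed multiple of its distance to the origin.

Call a H\"older continuous function $f$ an \emph{atom of size $\varsigma$ at scale $r$} if it is supported in $\{r/8\le|x|\le8r\}$, $|f|\le\varsigma$, and $|f(x)-f(x')|\le\varsigma(|x-x'|/r)^\tau$ along material lines. Let $\mathcal K$ be one of $\cF,\cT,\cQ$. Cut the atom into boundedly many pieces supported in small balls. Use Lemma~\ref{lem:curves} near each ball and the smoothness of the kernel elsewhere. This gives
\begin{equation}\label{eq:atom}
\begin{aligned}
|\mathcal Kf(x)|&\lesssim\varsigma\min(1,r/|x|),\\
|\mathcal Kf(x)-\mathcal Kf(0)|&\lesssim\varsigma|x|/r&&\text{for }|x|\le r,\\
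|\mathcal Kf(x)-\mathcal Kf(x')|&\lesssim\varsigma\min(|x|/r,\,r/|x|)\,\varpi(x,x')&&\text{for close pairs}.
\end{aligned}
\end{equation}
The same bounds hold for a smooth bump $\varsigma\chi(x/r)$.

It follows that, for H\"older continuous $f$,
\begin{equation}\label{eq:CZ}
[\mathcal Kf]_w\lesssim[f]_w .
\end{equation}
To see this, take a smooth $\chi$ equal to one for $|x|\le\frac18$ and zero for $|x|\ge\frac14$. Put $\chi_n=\chi(2^nx)$ for $n\ge0$, $\chi_{-1}=1$, and $\bar f_n=f(0,2^{-n-2})$. Then
\[
f=\bar f_0+\sum_{n\ge0}(\chi_{n-1}-\chi_n)(f-\bar f_n)+\sum_{n\ge0}(\bar f_{n+1}-\bar f_n)\chi_n .
\]
The $n$th terms are an atom and a bump at scale $r=2^{-n-2}$, each of size $\lesssim[f]_ww(r)$. Summing \eqref{eq:atom} and using the slow variation of $w$ proves \eqref{eq:CZ}.

\subsection{The magnetic layers}
By \eqref{eq:frozen}, $H_j=(\rho a/m)YH_{0,j}$. Hypotheses (B2) and (B3), with \eqref{eq:seed} and \eqref{eq:match}, give on $R_j$
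\begin{equation}\label{eq:field}
H_j\circ\Phi=\sqrt{\sigma_j}\,\bigl[\varphi\varphi\sin(k_jy_2)\,e_1+O(\sqrt\delta)\bigr].
\end{equation}
They also give
\[
\Phi(t,y)=\Bigl(z_jr_j\frac{y_1}{\ell_{j,1}},\ r_j\frac{y_2}{\ell_{j,2}}\Bigr)
\]
up to factors $e^{\pm\sqrt\delta}$ in each component. Insert these in \eqref{eq:kernels} and change variables to $y$. Replacing $\sin^2$ by $\frac12$ costs a relative error $O(1/(k_j\ell_{j,2}))=O(\delta)$. The periodic correction of the kernel costs a relative error $O(r_j^2)$. Since $\theta$ is within $3z_0$ of $\pm\pi/2$ on the support, we obtain
\begin{equation}\label{eq:fg}
f_j=(1+O(\sqrt\delta))g_j,\qquad -3f_j\le\cF\M_j(0)\le-f_j,
\end{equation}
with a constant depending only on $\varphi$.

Lemma~\ref{lem:ode} therefore applies. It gives $z_j\le z_0/2$ and $r_j\le C_\kappa e^{-j/2}$, which improves the first two conditions in (B3). It also gives
\begin{equation}\label{eq:clock}
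\mathrm dt\le C_\kappa e^{-7S/4}\dd S,\qquad \zeta(r_j)=\zeta_j+O(h)(1+|\zeta_j|),\qquad \sigma_jz_j^{-\tau}\le C_\kappa hXw(r_j).
\end{equation}
For the last bound, note that $\sigma_jz_j^{-\tau}/(hX)$ is at most $C_\kappa e^{(2\kappa-2\tau)\zeta_j}$ if $\zeta_j\le0$, and at most $C_\kappa e^{-\zeta_j}$ otherwise. In particular $\int f_j\dd t\lesssim h$. By \eqref{eq:ode}, the differences $s_{j+1}-s_j$ and $\Theta_{j+1}-\Theta_j$ are then $O(h)$, so that $2\le r_j/r_{j+1}\le3$.

For two points on one material line in the same component of $\Phi(R_j)$, we have $|y_1-y_1'|/\ell_{j,1}\lesssim|x-x'|/(z_jr_j)$. Hence \eqref{eq:seed} and (B2) give
\[
|\M_j(x)-\M_j(x')|\lesssim\sigma_j\min\Bigl(1,\frac{|x-x'|}{z_jr_j}\Bigr)+\sigma_j\Bigl(\frac{|x-x'|}{r_j}\Bigr)^\tau .
\]
The bound extends to all pairs on the line, because $\M_j$ vanishes on the boundary of each component. So $\M_j$ is an atom at scale $r_j$, of size $C\sigma_jz_j^{-\tau}\lesssim hXw(r_j)$.

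Put $L(x)=\sum_{r_j>|x|}f_j$. Summing \eqref{eq:atom} over $j$ and using \eqref{eq:fg}, we obtain
\begin{gather}
\cT\M=LJ+O(hXw),\qquad [\cT\M]_w+[\cF\M]_w\lesssim hX,\label{eq:TM}\\
|\cF\M|\lesssim Xw_+,\qquad \cF\M\le ChXw,\qquad \cF\M(0)\le-X,\label{eq:FM}\\
0\le L\le C_\kappa Xw_+,\qquad X-L\le C_\kappa Xw\quad\text{where }\zeta\le0 .\label{eq:L}
\end{gather}

\subsection{Inertia and pressure}
Since $\sigma_j\lesssim e^{3hj}$ and $r_j\lesssim e^{-j/2}$, we have
\[
\norm H_8^8\lesssim\sum_j\sigma_j^4r_j^2\lesssim1 .
\]
By (B1), the functions $\rho,\eta,P$ are bounded by $C_me^{C\delta S}$. The identity $\int(F+P)/\eta=\int d=0$ controls $\avg F$ in terms of $F-\avg F$ and $P$. Therefore \eqref{eq:decomp} and (B4) give
\begin{equation}\label{eq:L4}
|\avg F|+\norm{\nabla u}_4\le C_me^{C\delta S}.
\end{equation}

Next commute $D_t$ with the momentum equation, as in \cite{Ho} and \cite[Section~4.4]{LLS}. Since $D_tH=(\nabla u-dI)H$, the result is
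\begin{gather*}
\rho D_tv=\Div\bigl(\nabla v+\nabla v^{\mathsf T}+\lambda(\Div v)I+\mathcal N\bigr),\\
|\mathcal N|\lesssim\eta|\nabla u|^2+(P+|H|^2)|\nabla u| .
\end{gather*}
Testing with $v$ and using \eqref{eq:L4}, we find
\[
\frac{\mathrm d}{\mathrm dt}\norm{\sqrt\rho\,v}_2^2+\norm{\nabla v}_2^2\le\norm{\mathcal N}_2^2\le C_me^{C\delta S}.
\]
Recall that $v(0)=0$. By \eqref{eq:clock}, the time integral of the right side tends to zero as $j_0\to\infty$. This improves (B4).

Define
\[
n(t)=e^{S/2}(1+\norm v_4).
\]
Since $\avg v=0$, we have $\norm v_4\lesssim\norm{\nabla v}_2$. For large $j_0$, Cauchy--Schwarz, \eqref{eq:clock} and the embedding $W^{1,4}\subset C^{1/2}$ yield
\begin{equation}\label{eq:n}
\int_0^{t_1}n\dd t\le h^2,\qquad \norm Z_{C^{1/2}}+\norm{F_1}_{C^{1/2}}+\norm P_\infty\le e^{-2\kappa S}n .
\end{equation}
The factor $e^{-2\kappa S}$ compensates for the weights, because $w_+\ge e^{-2\kappa S}$ and $w\ge e^{-2\kappa S}|x|^{1/2}$.

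\subsection{The velocity gradient}
This step uses \eqref{eq:large}. For $\rho\ge m/2$, both $1/\eta$ and its derivative with respect to $\log\rho$ are $O(\delta^3)$. Hence (B2) gives $[1/\eta]_{w_-}\lesssim\delta^2h$.

Write $d=(\cF\M+F_1+P)/\eta$. The product rule, \eqref{eq:TM}, \eqref{eq:FM} and $w=w_+w_-$ give
\[
[\cF\M/\eta]_w\lesssim\delta^3\cdot hX+X\cdot\delta^2h .
\]
By \eqref{eq:n} and (B2), the seminorms of $F_1/\eta$, $P/\eta$ and $Z$ are $O(n)$. Now apply \eqref{eq:CZ} to $E=\cQ d+Z$. We obtain
\begin{equation}\label{eq:grad-semi}
[E]_w\lesssim\delta^2hX+n,\qquad [\nabla u]_w\lesssim hX+n .
\end{equation}
Since $\avg E=0$, \eqref{eq:chain} gives
\begin{equation}\label{eq:E}
|E|\lesssim\delta^2X+n/h,\qquad E(x)=E(0)\one_{\{\zeta\le0\}}+O(\delta^2Xw+n/h).
\end{equation}
In particular $E(0)=\varepsilon J-\dot\Theta I+O(n/h)$, by the definition of $\varepsilon$ and $\dot\Theta$. Together with \eqref{eq:TM}, this proves
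\begin{equation}\label{eq:key}
\nabla u=LJ+(\varepsilon J-\dot\Theta I)\one_{\{\zeta\le0\}}+O(\delta^2Xw+n/h).
\end{equation}
By \eqref{eq:L}, and since $\delta$ is small, it follows that
\begin{equation}\label{eq:grad-bounds}
\begin{gathered}
|\nabla u|\le C_\kappa Xw_++Cn/h,\\
|\partial_2u_1|+|\partial_1u_2|+(\partial_1u_1-\partial_2u_2)_-\lesssim\delta Xw+n/h .
\end{gathered}
\end{equation}
For the last term we used $X\le L+C_\kappa Xw$ on $\{\zeta\le0\}$. The constant $C_\kappa$ in \eqref{eq:grad-bounds} does not depend on $\tau$. This is what allows $\tau$ to be chosen before $\delta$.

\subsection{Trajectories}
Along a trajectory other than the origin, \eqref{eq:grad-bounds} gives $\dot\zeta=\dot S+O(hX+n)$. Hence, for $t'\le t$,
\begin{equation}\label{eq:drift}
\zeta(t)-\zeta(t')\ge\tfrac12\bigl(S(t)-S(t')\bigr)-1 .
\end{equation}
So each particle crosses the active region only once. Writing $D(t')=\zeta_-(t')-\zeta_-(t)\ge-1$, we get
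\begin{equation}\label{eq:cross}
\int_0^tXw\lesssim1,\qquad \int_{t'}^tXw_+\le C_\kappa\bigl(2+D(t')\bigr).
\end{equation}

\begin{lemma}\label{lem:pair}
If $\tau$ is small in terms of $\kappa$, and two trajectories $x(\cdot),x'(\cdot)$ form a close pair at time $t$, then
\[
\int_0^t|\nabla u(x)-\nabla u(x')|\dd t'\lesssim h\,w_-(t,x(t))\,\varpi(x(t),x'(t)).
\]
\end{lemma}
\begin{proof}
Let $D$ refer to the trajectory $x$, and put $\mathcal I(t')=\int_{t'}^tX\bigl(w_+(x)+w_+(x')\bigr)$. The average of $w_+$ over a segment is at most a constant times its value at the endpoint farther from the origin. By \eqref{eq:grad-bounds} and \eqref{eq:n}, the logarithms of $|x|$, $|x'|$ and $|x-x'|$ therefore change by at most $C_\kappa(1+\mathcal I)$ between $t'$ and $t$.

In particular, the values of $\zeta$ at the two particles differ by at most $C_\kappa h(1+\mathcal I)$ at time $t'$. Apply \eqref{eq:cross} to both trajectories and absorb the term $h\mathcal I$. This gives $\mathcal I\le C_\kappa(2+D)$.

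Lying on a common material line does not depend on time. Hence, if $\tau$ is small,
\[
\varpi(t')\lesssim\varpi(t)\,e^{\kappa D(t')/2}.
\]
By \eqref{eq:grad-semi}, the integral in the statement is then bounded by
\[
C\varpi(t)\int_0^t(hX+n)\,w(t')\,e^{\kappa D(t')/2}\dd t' .
\]
If $\zeta(t)\le0$, then $w(t')e^{\kappa D/2}\lesssim w_-(t)e^{-\kappa D/2}$. If $\zeta(t)>0$, then $w(t')e^{\kappa D/2}\le w(t')^{1/2}$ and $w_-(t)=1$. In both cases \eqref{eq:drift} and \eqref{eq:n} complete the proof.
\end{proof}

\subsection{Closing the bootstrap}
\begin{proof}[Proof of Proposition~\ref{prop:boot}]
We have already improved (B4) and the first two conditions of (B3).

\smallskip\noindent\emph{Improvement of \textup{(B2)}.}
Along trajectories,
\[
\dot Y=(\nabla u-\partial_1u_1\,I)Y,\qquad Y(0)=I .
\]
The diagonal part of the coefficient is $\diag(0,\partial_2u_2-\partial_1u_1)$. By \eqref{eq:grad-bounds}, \eqref{eq:n} and \eqref{eq:cross}, its positive part has time integral $O(\delta)$, and so do the off-diagonal entries. The propagator therefore has norm at most $1+C\delta$, and $Y=\diag(1,Y_{22})+O(\delta)$.

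The difference of $Y$ along two trajectories solves the same linear equation, with a source bounded by $C|\nabla u(x)-\nabla u(x')|$. Also $D_t\log a=\partial_1u_1$ and $D_t\log\rho=-d$, with constant initial values. Lemma~\ref{lem:pair} now gives
\[
[\log\rho]_{w_-}+[\log a]_{w_-}+[Y]_{w_-}\lesssim h .
\]
This improves (B2) when $\delta$ is small.

\smallskip\noindent\emph{Improvement of \textup{(B3)}.}
Let $x\in\Phi(R_j)$. Then $|x|\asymp r_j$, so $L(x)=L_j+O(hXw)$. By \eqref{eq:clock}, the conditions $\zeta(x)\le0$ and $S\le\xi_j$ can disagree only where $w\asymp1$. Comparing \eqref{eq:key} with \eqref{eq:ode} gives
\[
\nabla u(x)=\diag\Bigl(\frac{\dot a_{j,1}}{a_{j,1}},\frac{\dot a_{j,2}}{a_{j,2}}\Bigr)+O(\delta Xw+n/h).
\]
Since $u_i$ vanishes on $\{x_i=0\}$, the quotient $u_i/x_i$ is the average of $\partial_iu_i$ over the segment joining $x$ to that axis. The average of $\varpi(x,\cdot)$ over this segment is bounded. By \eqref{eq:grad-semi},
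\[
u_i(x)/x_i=\partial_iu_i(x)+O\bigl((hX+n)w\bigr).
\]
Integrate in time and use \eqref{eq:n} and \eqref{eq:cross}. The logarithms of the four quantities in (B3) are $O(\delta)$.

\smallskip\noindent\emph{Improvement of \textup{(B1)}.}
Since $d=\tr E$, \eqref{eq:E} gives $\rho\le me^{C\delta^2S+Ch}$. For the lower bound put
\[
\Lambda(\rho)=\int_m^\rho\frac{2+\lambda(r)}r\dd r .
\]
Then $D_t\Lambda(\rho)=-\cF\M-F_1-P$. By \eqref{eq:FM} and \eqref{eq:n}, this is at least $-C(hXw+n)$. Hence $\Lambda(\rho)\ge-Ch$ on every trajectory, and $\rho\ge me^{-Ch}$. At the origin, \eqref{eq:FM} gives $D_t\Lambda\ge X-n$, and therefore
\begin{equation}\label{eq:origin}
\Lambda(\rho(t,0))\ge\tfrac12(S-S_0)-1 .
\end{equation}

All hypotheses are now strictly improved. They persist as long as the solution exists and $S\le\xi_N-1$. On such an interval, \eqref{eq:field}, \eqref{eq:grad-bounds}, (B1) and (B4) verify the continuation conditions of Lemma~\ref{lem:local}. By \eqref{eq:clock}, the value $S=\xi_N-1$ is reached in finite time.
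\end{proof}

\section{Passage to the limit and proof of the main theorem}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the solution with $N$ layers, regard the time $t^N$ and the function $\Theta^N$ as functions of $S\in[S_0,\xi_N-1]$. By \eqref{eq:ode-out},
\[
\frac{\mathrm dt^N}{\mathrm dS}\asymp e^{-\vartheta S-2\Theta^N},\qquad \Bigl|\frac{\mathrm d\Theta^N}{\mathrm dS}\Bigr|\le2\delta .
\]
Along a subsequence these functions converge locally uniformly on $[S_0,\infty)$ to functions $t(S),\Theta(S)$ with the same bounds. Put $T=\lim_{S\to\infty}t(S)$. Then
\begin{equation}\label{eq:remaining}
T-t(S)\asymp e^{-\vartheta S-2\Theta(S)} .
\end{equation}
In particular $T\asymp e^{-\vartheta S_0}$, which is as small as we wish when $j_0$ is large.

\smallskip\noindent\emph{Compactness.}
Fix $S_1$. In this step constants may depend on all the parameters and on $S_1$, but not on $N$. For $S\le S_1$, the functions $\rho,\rho^{-1},H$ are bounded, $n$ is bounded in $L^2_t$, and $\norm{\nabla u}_\infty+\norm F_\infty\le Cn$.

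Let $D_\alpha=1+\norm\rho_{C^\alpha}+\norm H_{C^\alpha}$. The Schauder estimates in \eqref{eq:decomp}, with $d=(F+P)/\eta$, give $\norm{\nabla u}_{C^\alpha}\le CnD_\alpha$. The transport equations for $\rho$ and $H$ give
\[
D_\alpha(t)\le D_\alpha(0)+C\int_0^t\bigl(\norm{\nabla u}_\infty D_\alpha+\norm{\nabla u}_{C^\alpha}\bigr).
\]
By Gronwall's inequality, the bounds of Definition~\ref{def:regular} hold uniformly in $N$. Moreover $u$ is bounded in $L^\infty_tW^{1,4}$ by \eqref{eq:L4}, and $u_t=v-u\cdot\nabla u$ is bounded in $L^2_tL^4$. The equations bound $\rho_t$ and $H_t$ in $L^\infty_tW^{-1,\infty}$.

A diagonal subsequence of $(\rho,u,H)$ therefore converges uniformly on $[0,T']\times\TT$ for each $T'<T$, and $\nabla u$ converges weakly. This identifies every term of \eqref{eq:system} in the limit. The limit is a regular solution with data $(m,u_0^\infty,H_0^\infty)$, and it satisfies $\rho\ge m/2$. It is unique by Lemma~\ref{lem:unique}.

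\smallskip\noindent\emph{The rates.}
By \eqref{eq:field}, $\norm H_\infty^2\asymp\max_j\sigma_j$ for every $N$. This maximum is $\lesssim hX$ by \eqref{eq:clock}. It is $\gtrsim hX$ by \eqref{eq:ode-out}, applied to an index with $|\zeta_j|\le h$. Thus
\[
\norm H_\infty^2\asymp he^{\vartheta S+2\Theta}.
\]
This estimate and \eqref{eq:origin} pass to the limit by uniform convergence. Together with \eqref{eq:remaining}, they give \eqref{eq:rates}. Undoing the normalization $\mu=1$ changes only constants, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Take the data with $N$ layers and use \eqref{eq:origin} at $S=\xi_N-1$. This occurs at a time $\lesssim e^{-\vartheta S_0}$.
\end{proof}

\section{Scope and remaining questions}\label{sec:scope}

Theorem~\ref{thm:main} shows that the density bound behind the Va\u{\i}gant--Kazhikhov theory fails for non-resistive MHD. It fails for every viscosity exponent and every pressure exponent, with no vacuum, boundary or external force. By Corollary~\ref{cor:smooth}, even smooth solutions admit no density bound in terms of the $C^{1,\alpha}\times C^\alpha$ and $W^{2,q}\times W^{1,q}$ norms of the data.

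The result has two limitations. First, the exponent $\alpha$ is small, and the initial field is not in $H^1$. Indeed $\norm{\nabla H_{0,j}}_2^2$ is a multiple of $e^{\vartheta\xi_j}$, up to bounded factors, and so is the strain that layer $j$ must eventually produce. Reaching $H^1$ data would require a further amplification mechanism. Whether smooth data with positive density can blow up is not decided here.

Second, condition \eqref{eq:large} is used to treat $\cQ d$ as a perturbation of the Stokes response. When $\beta=0$ it excludes bulk viscosities that are small or comparable to the shear viscosity. We do not claim that this condition is necessary.

\begin{thebibliography}{99}
\bibitem{Ch} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).
\bibitem{CHS} Y. Chen, B. Huang, and X. Shi, \emph{Global strong and weak solutions to the initial-boundary-value problem of two-dimensional compressible MHD system with large initial data and vacuum}, SIAM J. Math. Anal. \textbf{54} (2022).
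\bibitem{Co} P. Constantin, \emph{Lagrangian--Eulerian methods for uniqueness in hydrodynamic systems}, Adv. Math. \textbf{278} (2015).
\bibitem{CL} P. Constantin and J. La, \emph{Note on Lagrangian--Eulerian methods for uniqueness in hydrodynamic systems}, arXiv:1812.00039.
\bibitem{CMZ} D. C\'ordoba, L. Mart\'inez-Zoroa, and F. Zheng, \emph{Finite time singularities to the 3D incompressible Euler equations for solutions in $C^\infty(\RR^3\setminus\{0\})\cap C^{1,\alpha}\cap L^2$}, Ann. PDE (2025).
\bibitem{El} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\RR^3$}, Ann. of Math. \textbf{194} (2021).
\bibitem{FHL} J. Fan, X. Huang, and M. Lei, \emph{Global strong solvability of the two-dimensional compressible Navier--Stokes equations for large initial data}, arXiv:2611.29893.
\bibitem{FJLL} X. Fan, S. Jiang, J. Li, and B. L\"u, \emph{Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity}, arXiv:2611.20577.
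\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations \textbf{120} (1995).
\bibitem{HL} X. Huang and J. Li, \emph{Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data}, J. Math. Pures Appl. \textbf{106} (2016).
\bibitem{HXY} X. Huang, Z. Xin, and W. Yan, \emph{Finite time blowup of strong solutions to the two dimensional MHD equations}, Math. Ann. (2025).
\bibitem{JZ} S. Jiang and J. Zhang, \emph{On the non-resistive limit and the magnetic boundary-layer for one-dimensional compressible magnetohydrodynamics}, Nonlinearity \textbf{30} (2017).
\bibitem{KS} A. Kiselev and V. \v Sver\'ak, \emph{Small scale creation for solutions of the incompressible two-dimensional Euler equation}, Ann. of Math. \textbf{180} (2014).
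\bibitem{LLS} Y. Li, P. Lu, and Z. Shang, \emph{Global solutions to the two-dimensional compressible MHD equations with density-dependent bulk viscosity}, arXiv:2610.05312.
\bibitem{LS} Y. Li and Y. Sun, \emph{Global weak solutions to a two-dimensional compressible MHD equations of viscous non-resistive fluids}, J. Differential Equations \textbf{267} (2019).
\bibitem{Mei} Y. Mei, \emph{Global classical solutions to the 2D compressible MHD equations with large data and vacuum}, J. Differential Equations \textbf{258} (2015), with corrigendum.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, \emph{On the implosion of a compressible fluid II: singularity formation}, Ann. of Math. \textbf{196} (2022).
\bibitem{VK} V. A. Va\u{\i}gant and A. V. Kazhikhov, \emph{On existence of global solutions to the two-dimensional Navier--Stokes equations for a compressible viscous fluid}, Siberian Math. J. \textbf{36} (1995).
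\bibitem{WW} J. Wu and Y. Wu, \emph{Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion}, Adv. Math. \textbf{310} (2017).
\bibitem{Zhu} Y. Zhu, \emph{Global well-posedness of 2D non-resistive compressible MHD system}, arXiv:2605.22741.
\end{thebibliography}
\end{document}
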